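\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\Ch}{\mathcal C}
\newcommand{\Nb}{\mathcal N}
\newcommand{\G}{\mathcal G}

\title[Vertex-reinforced random walks with a bias]
{\bf Localization and Escape of Vertex-Reinforced Random Walks with a Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A {\em vertex-reinforced random walk} moves to a neighboring site with
probability proportional to one plus the number of its earlier visits
there. On the line and on trees of bounded degree, it is known to visit
only finitely many sites. We ask whether this {\em localization}
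survives a bias. We consider a Galton--Watson tree without leaves and
with maximal offspring number $b$, and we favor the steps away from the
root by a factor $\lambda>1$. The range is almost surely finite if
$\lambda<b$, while the walk is almost surely transient if $\lambda>b$.
In the second case the distance from the root after $n$ steps is
asymptotic to an explicit multiple of $\log\log n$ and, for $b\geq2$,
it satisfies a central limit theorem. On the line, an arbitrarily small
bias destroys localization, and the position at time $n$ stays within a
bounded distance of $\log\log n/\log(\lambda/(\lambda-1))$.
\end{abstract}

\smallskip
\noindent {\em 2020 AMS classification:} 60K35, 60J80, 60F05, 60F15, 60G44.

\section{Introduction}

Random walks with reinforcement model agents whose past choices make
the same choices more attractive: a trail is marked by those who use it,
and a habit is strengthened by repetition (see \cite{pem07} for a
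survey). The most striking effect of such a memory is
{\em localization}, that is, the confinement of the agent to a bounded
region although no move is ever forbidden. When the environment also
pushes the agent in a definite direction, the two mechanisms compete.
One then wants to know (i) how strong the push must be in order to
prevent localization and (ii) how fast the agent travels when the push
prevails.

In this paper we answer both questions for the {\em Vertex-Reinforced
Random Walk} (VRRW) of Pemantle \cite{pem92}, on the line and on trees.
Every vertex carries a weight, equal to one plus the number of visits it
has received, and the walk selects one of its neighbors with probability
proportional to these weights. Pemantle and Volkov \cite{pem-vol} proved
that on $\mathbb Z$ the range is almost surely finite, and Tarr\`es
\cite{tar04} showed that exactly five sites are visited infinitely often.
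Volkov \cite{vol} proved that the range is almost surely finite on every
tree of bounded degree. None of these models has a preferred direction.

More precisely, we place the walk on a rooted tree and, at each step, we
multiply the weights of the children of the current vertex by
$\lambda>1$. Without reinforcement, this is the biased random walk of
\cite{lyo,lyo-pem-per}. Without bias, it is the walk of \cite{vol}. We
show that on a Galton--Watson tree the threshold between localization
and transience is the {\em maximal} offspring number, whatever the
growth rate of the tree. Above the threshold, the walk escapes along a
ray, and the logarithm of the elapsed time is multiplied by a random
factor at each generation. These factors are explicit functions of
limits of P\'olya urns. The only bias $\lambda>1$ that we leave
undecided is the critical one.

As for earlier work, the closest result is due to Bena\"im and Tarr\`es
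\cite{ben-tar}. They allow symmetric a priori weights on the edges, a
framework that contains our model, and they prove localization
{\em with positive probability} near strictly stable equilibria of the
associated replicator equation. Their theorem does not give almost sure
statements, and it does not describe the walk when no such equilibrium
exists. Nonlinear weights without bias are studied in
\cite{bas-sch-sin,cot-tha,rec}. On trees, the phase transition of the
edge-reinforced walk was found in \cite{pem88}, and the once-reinforced
walk with a bias is treated in \cite{col-hol-kio}. To our knowledge,
questions (i) and (ii) have been open for the VRRW even on
$\mathbb Z$, although we do not know of a formal conjecture about them.

Finally, we mention the origin of our tools. The embedding in continuous
time goes back to Rubin (see \cite{dav}), and its version with Yule
processes is used in \cite{sab-tar,tar11}. The martingales built from
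reciprocal weights come from the analysis of the VRRW on $\mathbb Z$ in
\cite{pem-vol,tar04}. The monotonicity behind Lemma~\ref{lem:return} is
similar to an argument in \cite{rec}.

Section~\ref{sec:model} fixes the notation and the model.
Section~\ref{sec:results} states the results, which are proved in
Section~\ref{sec:proofs}. Section~\ref{sec:examples} works out three
examples, and Section~\ref{sec:variants} treats the whole line and a
half-line with inhomogeneous edges. The appendix contains the elementary
estimates and the facts on stable convergence that we need.

\section{The Model}\label{sec:model}

We use the following notation for a tree with root $o$.
\begin{itemize}
\item[a)] The depth of a vertex $v$ is $|v|$, its parent is $v^-$, its
set of children is $\Ch(v)$, and $d_v$ is the number of its children.
We write $x\sim y$ when $x$ and $y$ are neighbors.
\item[b)] A {\em ray} is a sequence $(x_k)_{k\geq0}$ with $x_0=o$ and
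$x_{k+1}\in\Ch(x_k)$.
\item[c)] For $x\sim y$, we set $a(x,y)=\lambda$ if $y\in\Ch(x)$ and
$a(x,y)=1$ if $y=x^-$.
\end{itemize}

The walk starts from $X_0=o$. Given the tree and $X_0,\dots,X_n$, it
moves from $X_n=x$ to the neighbor $y$ with probability
\begin{equation}\label{eq:model}
\frac{a(x,y)\,Z_{n,y}}{\sum_{z\sim x}a(x,z)\,Z_{n,z}},
\qquad\mbox{where}\qquad
Z_{n,y}=1+\#\{0\leq i\leq n:\ X_i=y\}.
\end{equation}
Its {\em range} is the set of the visited vertices. The walk is
{\em transient} if it visits each vertex finitely many times. We work
under two conditions.

\begin{ass}
The tree is a Galton--Watson tree whose offspring number $d$ takes
values in $\{1,\dots,b\}$, where $b\geq1$ and $P(d=b)>0$.
\end{ass}

This includes the $b$-ary tree and, for $b=1$, the half-line.

\begin{ass}
The bias satisfies $\lambda>1$.
\end{ass}

Let $W_1,\dots,W_b$ be standard exponential random variables,
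independent of each other and of $d$, and define
\begin{equation}\label{eq:theta}
\theta=\frac{\max(W_1,\dots,W_d)}{W_1+\dots+W_d}\ \in\ [1/b,1].
\end{equation}
Thus $\theta$ is the largest limit proportion in a P\'olya urn that
starts with one ball of each of $d$ colors.

\section{Main results}\label{sec:results}

In this section, probabilities refer to the joint law of the tree and of
the walk. We begin with the two sides of the phase transition.

\begin{theo}\label{th:loc} (Localization)\\
If $1<\lambda<b$, then the range is almost surely finite.
\end{theo}

\begin{theo}\label{th:escape} (Escape)\\
If $\lambda>b$, then the walk is almost surely transient. Moreover,
almost surely the range contains exactly one ray, and all but finitely
many visited vertices are within distance $2$ of it.
\end{theo}

We next describe the motion along the ray. For $\lambda>b$, set
\begin{equation}\label{eq:mu}
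\mu=E\Big[\log\frac{\lambda\theta}{\lambda\theta-1}\Big]
\qquad\mbox{and}\qquad
\nu^2=Var\Big[\log\frac{\lambda\theta}{\lambda\theta-1}\Big].
\end{equation}

\begin{theo}\label{th:speed} (Rate of escape and CLT)\\
Let $\lambda>b$. Then:
\begin{itemize}
\item[(a)] $|X_n|/\log\log n\stackrel{a.s.}\longrightarrow 1/\mu$.
\item[(b)] For $b\geq2$, we have $\nu^2>0$ and
$$
\frac{|X_n|-\mu^{-1}\log\log n}{\sqrt{\log\log n}}\ \longrightarrow\
\mathcal N\big(0,\ \nu^2/\mu^3\big)\qquad\mbox{stably}.
$$
\item[(c)] For $b=1$, almost surely
$$
\sup_{n\geq3}\ \Big|\,|X_n|-\frac{\log\log n}{\log(\lambda/(\lambda-1))}\Big|<+\infty .
$$
\end{itemize}
\end{theo}

\begin{rem}
\rm The threshold depends on the offspring law only through its maximum,
whereas $\mu$ depends on the whole law. Since $\mu$ decreases with
$\lambda$, a stronger bias gives a faster escape. However, the scale is
$\log\log n$ for every $\lambda>b$.
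\end{rem}

\begin{rem}
\rm For $b=1$, the critical value $\lambda=1$ is covered by
\cite{vol}, and the range is finite. For $b\geq2$, we do not settle the
case $\lambda=b$. We expect transience there.
\end{rem}

\section{Proofs}\label{sec:proofs}

In Subsections~\ref{sub:prelim}--\ref{sub:most} the tree is
deterministic, and we only assume that $1\leq d_v\leq b$ for all $v$.
The constants $C$, and those implied by $O(\cdot)$, depend only on
$\lambda$ and $b$.

\subsection{Preliminary relations and basic idea}\label{sub:prelim}

Let $(B_v)_v$ be independent Yule processes of rate one, with
$B_o(0)=2$ and $B_v(0)=1$ for $v\neq o$. For $v\neq o$, the limit
$W_v=\lim_s e^{-s}B_v(s)$ is a standard exponential random variable
\cite{ath-ney}. We construct the walk in continuous time. Denote by
$T_v(t)$ the time spent at $v$ up to time $t$, and set
$$
D_v=\sum_{c\in\Ch(v)}T_c,\qquad
u_v=\lambda T_{v^-}+D_v,\qquad
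Z_v(t)=B_v(u_v(t)),\qquad \ell_v=\log Z_v,
$$
with $T_{o^-}=0$. While the walk is at $x$, the clock $u_y$ of each
neighbor $y$ runs at speed $a(x,y)$. The walk moves to the neighbor
whose process $Z_y$ jumps first. By lack of memory, it jumps from $x$ to
$y$ at rate $a(x,y)Z_y$, so its jump chain has the law \eqref{eq:model}.
The total rate after $n$ jumps is $O(n+1)$, so there is no explosion.

A {\em visit} is a holding interval. All the weights are constant during
a visit, and different visits to $v$ have different values of $Z_v$.
Let $(\F_t)$ be the filtration of the walk and let $\sigma_v$ be the
time of the first visit to $v$. The {\em level} of a visited vertex
$v\neq o$ is
$$
m_v=\ell_{v^-}(\sigma_v)\ \geq\ \log2 .
$$
The path up to $\sigma_v$ does not involve the Yule processes of the
strict descendants of $v$, so these are independent of $\F_{\sigma_v}$.
The {\em heir} $v^*$ of $v$ is the child $c$ with the largest $W_c$, and
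we put
$$
\theta_v=W_{v^*}\Big/\sum_{c\in\Ch(v)}W_c .
$$

For $x\sim y$ and $c\in\Ch(x)$, define
\begin{align*}
M_{xy}(t)&=\sum_{\text{jumps }x\to y\text{ at }s\leq t}\frac1{Z_y(s-)}
\ -\ a(x,y)T_x(t),\\
M'_{c}(t)&=\sum_{\text{jumps }x\to c\text{ at }s\leq t}\frac1{Z_x(s-)}
\ -\ A_c(t),\qquad
A_c(t)=\lambda\int_0^t\frac{Z_c}{Z_x}\,dT_x .
\end{align*}
These are martingales bounded in $L^2$ (Lemma~\ref{lem:mart}). They give
the three relations on which the proofs rest:
\begin{gather}
\big|\ell_y(t)-\ell_y(s)-u_y(t)+u_y(s)\big|\ \leq\
1+\sum_{z\sim y}|M_{zy}(t)-M_{zy}(s)|,\label{eq:R1}\\
\lambda T_y\ \leq\ \ell_y+1+|M_{yz}|\qquad\mbox{for }z\in\Ch(y),\label{eq:R2}\\
|T_c-A_c|\ \leq\ 1+|M_{cx}|+|M'_c|\qquad\mbox{for }c\in\Ch(x).\label{eq:R3}
\end{gather}
Indeed, the sum of $1/Z_y$ over all the arrivals at $y$ is a harmonic
sum, which gives \eqref{eq:R1}. The $j$-th jump from $y$ to $z$ finds
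$Z_z\geq j$, and there are at most $Z_y$ such jumps, which gives
\eqref{eq:R2}. Finally, the jumps $x\to c$ and $c\to x$ alternate, and
$Z_x$ does not change while the walk is below $x$. Hence the sums in
$M'_c$ and $M_{cx}$ differ by at most one term, which gives
\eqref{eq:R3}.

The following picture guides the proofs but is not used in them. Suppose
that the walk oscillates between $x$ and its children, whose weights are
large. The proportions of these weights are almost martingales, and they
are close to the proportions of the variables $W_c$. By \eqref{eq:R3},
the heir then receives a fraction $\theta_x$ of the time $D_x$. By
\eqref{eq:R1}, the logarithm of the weight of $x$ grows like $m+D_x$,
where $m$ is its initial value, while for the children of the heir it
grows like $\lambda\theta_xD_x$. If $\lambda\theta_x<1$, they never catch
up. If $\lambda\theta_x>1$, they catch up at the value
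$m\lambda\theta_x/(\lambda\theta_x-1)$, and the same situation recurs
around $x^*$.

\subsection{A bound for the time spent at a vertex}

\begin{lem}\label{lem:time}
Let $d_v<\lambda$. There are a random variable $\xi\geq0$ with
$E[\xi]\leq C$ and independent standard exponential random variables
$(\varepsilon_j)$ such that
$$
T_v(\infty)\ \leq\ \exp\big(\lambda^2T_{v^-}(\infty)+\xi\big)
\sum_{j\geq2}\varepsilon_j\,j^{-\lambda/d_v}.
$$
\end{lem}

\begin{proof}
Let $\zeta$ be equal to $2$ plus the sum of the suprema of $|M_{zv}|$,
for $z\sim v$, and of $|M_{cg}|$, for $c\in\Ch(v)$ and $g\in\Ch(c)$.
By \eqref{eq:R1} and \eqref{eq:R2}, at all times
$$
\ell_v\ \leq\ \lambda T_{v^-}(\infty)+D_v+\zeta,\qquad
D_v\ \leq\ \frac{d_v}{\lambda}\Big(\max_{c\in\Ch(v)}\ell_c+\zeta\Big).
$$
Hence, during the visit with $Z_v=j$, the total jump rate is at least
$$
\max_{c\in\Ch(v)} Z_c\ \geq\ j^{\lambda/d_v}
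\exp\big(-\lambda^2T_{v^-}(\infty)-(\lambda+1)\zeta\big).
$$
Take $\xi=(\lambda+1)\zeta$. Let $\varepsilon_j$ be the duration of this
visit multiplied by its total jump rate, or an auxiliary independent
exponential variable if the visit does not take place.
\end{proof}

In particular, the laws of $T_o(\infty)$ form a tight family as the tree
varies among those whose root has a single child.

\subsection{Good vertices}\label{sub:good}

Set $f(s)=s-s^{1/4}$, which is increasing on $[1,+\infty)$, and
$\Lambda_y=\max_{z\sim y}\ell_z$. A visit to $y$ is {\em free} if
$\ell_y\geq f(\Lambda_y)$ during it. At the other visits, some neighbor
is much heavier than $y$, so the walk leaves $y$ quickly. When we
evaluate a process at the end of a visit, we take its left limit.

Let $x\neq o$ be a visited vertex. We write
$$
m=m_x,\qquad L=m^{1/4},\qquad \gamma=m^{-1/8},
$$
and we denote by $\Nb_x$ the set formed by $x$, its children and its
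grandchildren. We call $x$ {\em good} if the following conditions hold.
\begin{itemize}
\item[(G1)] We have $\sup_{t\geq\sigma_x}|M(t)-M(\sigma_x)|\leq L$ for
$M=M'_c$ with $c\in\Ch(x)$, and for $M=M_{yz}$ whenever $y$ or $z$
belongs to $\Nb_x\cup\{x^-\}$.
\item[(G2)] Consider the visits to vertices $y\in\Nb_x$ that are not free
and have $\Lambda_y\geq m/2$. Their total duration is at most $1/m$, and
none of them ends with a jump to an unvisited vertex.
\item[(G3)] For $c\in\Ch(x)$ and $s\geq L$, we have
$|e^{-s}B_c(s)/W_c-1|\leq1/m$. For $c\neq x^*$, we have
$W_{x^*}\geq(1+2\gamma)W_c$.
\end{itemize}
Put $\varphi(m)=m^{-1/8}$. By Lemma~\ref{lem:goodprob},
\begin{equation}\label{eq:goodprob}
P(x\mbox{ is not good}\,|\,\F_{\sigma_x})\ \leq\ C\varphi(m_x)
\qquad\mbox{on }\{\sigma_x<+\infty\}.
\end{equation}

The next lemma is deterministic, and it assumes nothing about the
behavior of the walk in the rest of the tree. For a vertex $c$, let
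$\tau_c\leq+\infty$ be the starting time of the first free visit to a
child of $c$. Put $\rho=1+1/(2\lambda)$.

\begin{lem}\label{lem:good}
There is a constant $m_0$ such that the following holds for every good
vertex $x$ with $m=m_x\geq m_0$.
\begin{itemize}
\item[(a)] Every visited child $c$ of $x$ has $m_c\geq f(m)$, and every
visited grandchild $g$ has $m_g\geq\rho m$. The conclusions of (G2) hold
for the family of all the non-free visits to $\Nb_x$.
\item[(b)] If $c\in\Ch(x)\setminus\{x^*\}$, then no grandchild of $c$ is
visited, and $Z_y\leq2Z_x$ at all times for $y\in\{c\}\cup\Ch(c)$.
Moreover, at all times
\begin{equation}\label{eq:Dupper}
D_x\ \leq\ (1+O(1/m))\,T_{x^*}/\theta_x+O(L).
\end{equation}
\item[(c)] Suppose that a grandchild of $x^*$ is visited. Then
$\tau=\tau_{x^*}$ is finite, and $R=\lambda T_{x^*}(\tau)$ satisfies
\begin{equation}\label{eq:atTau}
R\geq m/3,\qquad \ell_{x^*}(\tau)=R+O(R^{1/4}),\qquad
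\lambda T_x(\tau)=R+O(R^{1/4}).
\end{equation}
At the end $s'\leq\tau$ of some free visit to $x^*$, we have
\begin{equation}\label{eq:atS}
\ell_x(s')\leq R+O(R^{1/4}),\qquad
D_x(s')\geq\frac{R}{\lambda\theta_x}-O(Rm^{-3/4}).
\end{equation}
Furthermore, $\lambda\theta_x\geq1-O(m^{-3/4})$.
\end{itemize}
\end{lem}

\begin{proof}
We take $m_0$ as large as the argument requires. By (G1) and
\eqref{eq:R1}--\eqref{eq:R3}, at all times after $\sigma_x$ we have
\begin{gather}
\ell_y=u_y+O(L)\quad\mbox{for }y\in\Nb_x\setminus\{x\},\label{eq:g1}\\
\ell_x\geq D_x-O(L),\qquad \ell_{x^-}\geq m+T_x-O(L),\label{eq:g2}\\
\lambda T_y\leq\ell_y+O(L)\quad\mbox{for }y\in\Nb_x,\qquad
T_c=A_c+O(L)\quad\mbox{for }c\in\Ch(x).\label{eq:g3}
\end{gather}

\smallskip
\noindent{\em Step 1: proof of (a).}
At every visit to $x$ we have $\Lambda_x\geq m$. By (G2), a child $c$ is
first reached from a free visit to $x$, so $m_c\geq f(m)\geq m/2$. Then
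$\Lambda_c\geq m/2$ at every visit to $c$. For the same reason, a child
$g$ of $c$ is first reached from a free visit to $c$, and
$m_g\geq f(f(m))\geq m/2$. Hence the restriction $\Lambda_y\geq m/2$ in
(G2) is always satisfied.

Let $t$ be the first time at which a child of $c$ is visited. We have
$\ell_c(t)\geq f(\ell_x(t))\geq m-O(L)$ and $D_c(t)=0$, so \eqref{eq:g1}
gives $\lambda T_x(t)\geq m-O(L)$. Let $s$ be the end of the last free
visit to $x$ before $t$. Then $T_x(s)\geq T_x(t)-1/m$, and by
\eqref{eq:g2}
$$
\ell_x(t)\ \geq\ \ell_x(s)\ \geq\ f(\ell_{x^-}(s))\ \geq\ (1+1/\lambda)m-O(L).
$$
Therefore $m_g\geq\ell_c(t)\geq f(\ell_x(t))\geq\rho m$ for every visited
$g\in\Ch(c)$.

\smallskip
\noindent{\em Step 2: the sharing of time among the children.}
Fix $c\in\Ch(x)$. By (a), up to time $\tau_c$ we have $D_c\leq1/m$, and
no grandchild of $c$ is visited. Before $\tau_c$, each visit to a child
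$g$ of $c$ has $\ell_g<f(\ell_c)$ and $\ell_c\geq m/2$, so that
$Z_g\leq Z_c/(2b)$. Counting the arrivals at $c$, we find
$Z_c\leq Z_x+\sum_{g\in\Ch(c)}(Z_g-1)\leq Z_x+Z_c/2$. Thus
\begin{equation}\label{eq:twice}
Z_c\leq2Z_x\qquad\mbox{up to time }\tau_c .
\end{equation}
In particular, the times $t\leq\tau_c$ with $T_x(t)\leq L$ contribute at
most $2\lambda L$ to $A_c$.

When $T_x\geq L$, condition (G3) and $Z_c=B_c(\lambda T_x+D_c)$ give
$$
Z_c\ \geq\ (1-1/m)W_ce^{\lambda T_x},
$$
and up to time $\tau_c$ they also give
$Z_c\leq(1+O(1/m))W_ce^{\lambda T_x}$. We compare the integrals $A_c$ and
$A_{x^*}$, and we use \eqref{eq:g3} and $W_c\leq W_{x^*}$. This yields
\begin{align}
T_c&\leq(1+O(1/m))\frac{W_c}{W_{x^*}}\,T_{x^*}+O(L)
&&\mbox{up to time }\tau_c,\label{eq:share1}\\
T_c&\geq(1-O(1/m))\frac{W_c}{W_{x^*}}\,T_{x^*}-O(L)
&&\mbox{up to time }\tau_{x^*}.\label{eq:share2}
\end{align}

\smallskip
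\noindent{\em Step 3: the situation at time $\tau_c$.}
Suppose that $\tau=\tau_c$ is finite, and put $R=\lambda T_c(\tau)$. Let
$g$ be the position at time $\tau$. Since $D_g(\tau)=0$ and the visit is
free, we have
$$
R+O(L)\ =\ \ell_g(\tau)\ \geq\ f(\ell_c(\tau)).
$$
Hence $R\geq m/3$ and $L=O(R^{1/4})$. Together with \eqref{eq:g3}, this
gives $\ell_c(\tau)=R+O(R^{1/4})$. By \eqref{eq:g1} and
$D_c(\tau)\leq1/m$, we also have $\lambda T_x(\tau)=R+O(R^{1/4})$.

Let $s'$ be the end of the last free visit to $c$ before $\tau$. Such a
visit exists, because $g$ was first reached from one. We have
$f(\ell_x(s'))\leq\ell_c(s')\leq\ell_c(\tau)$, and so
\begin{equation}\label{eq:step3}
\lambda T_c(s')\geq R-\lambda/m,\qquad \ell_x(s')\leq R+O(R^{1/4}).
\end{equation}

\smallskip
\noindent{\em Step 4: proof of (b).}
Suppose that $c\neq x^*$ and $\tau_c<+\infty$. Let $s$ be the end of the
last free visit to $x$ before $s'$. By (a) and \eqref{eq:twice}, we have
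$A_c(s')-A_c(s)\leq2\lambda/m$. Hence $\lambda T_c(s)\geq R-O(L)$ by
\eqref{eq:g3} and \eqref{eq:step3}. Now \eqref{eq:g3},
\eqref{eq:share1} and the gap in (G3) give
$$
\ell_{x^*}(s)\ \geq\ \lambda T_{x^*}(s)-O(L)\ \geq\ (1+\gamma)R-O(L).
$$
Since the visit ending at $s$ is free,
$$
\ell_x(s')\ \geq\ \ell_x(s)\ \geq\ f(\ell_{x^*}(s))\ \geq\ (1+\gamma)R-O(R^{1/4}).
$$
This contradicts \eqref{eq:step3} for large $m_0$, because
$\gamma R\geq3^{-1/8}R^{7/8}$. So $\tau_c=+\infty$, and the first claims
of (b) follow from Step 2. Summing \eqref{eq:share1} over $c\neq x^*$
gives \eqref{eq:Dupper}.

\smallskip
\noindent{\em Step 5: proof of (c).}
A grandchild of $x^*$ is first reached from a free visit to a child of
$x^*$, so $\tau_{x^*}$ is finite. Step 3 with $c=x^*$ gives
\eqref{eq:atTau} and the first part of \eqref{eq:atS}. The second part
follows by summing \eqref{eq:share2} over $c$ at time $s'$, since
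$\theta_x\geq1/b$ and $L=O(Rm^{-3/4})$. Finally, \eqref{eq:atS} and
\eqref{eq:g2} imply $1/(\lambda\theta_x)\leq1+O(m^{-3/4})$.
\end{proof}

\subsection{All but finitely many visited vertices are good}\label{sub:most}

\begin{prop}\label{prop:most}
Almost surely $\sum_v\varphi(m_v)<+\infty$, where the sum runs over the
visited vertices $v\neq o$. Moreover, let $(H_v)$ be events such that
$P(H_v\,|\,\F_{\sigma_v})\leq C\varphi(m_v)$ on $\{\sigma_v<+\infty\}$.
Then, almost surely, $H_v$ occurs for only finitely many visited $v$.
\end{prop}

\begin{proof}
{\em Step 1: a contraction at high levels.}
Fix an even integer $r\geq4$ with $b^2\rho^{-r/16}\leq1/4$. For a visited
vertex $x\neq o$, let $E_x$ be the following event: every visited $y$ in
the subtree of $x$ with $|y|<|x|+r$ and $m_y\geq m_x/2$ is good. By
\eqref{eq:goodprob} and conditioning on $\F_{\sigma_y}$, there is a
constant $C_1$ such that
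$$
P(E_x^c\,|\,\F_{\sigma_x})\leq C_1\varphi(m_x).
$$
Choose $K\geq2m_0$ so large that $b^rC_1\varphi(K)\leq1/4$ and that the
$r$-th iterate of $f$ is at least $m/2$ at every $m\geq K$.

Suppose that $m_x\geq K$ and that $E_x$ occurs. By induction on the
depth and Lemma~\ref{lem:good}(a), the visited vertices at most $r$
generations below $x$ have level at least $m_x/2$. Those less than $r$
generations below $x$ are therefore good. Let $\mathcal D(x)$ be the set
of the visited vertices exactly $r$ generations below $x$. By
Lemma~\ref{lem:good}(a), each $w\in\mathcal D(x)$ has
$m_w\geq\rho^{r/2}m_x$. By Lemma~\ref{lem:good}(b), the first $r-2$ steps
of the path from $x$ to $w$ go to heirs. So $\mathcal D(x)$ has at most
$b^2$ elements.

Without the assumption that $E_x$ occurs, $\mathcal D(x)$ has at most
$b^r$ elements. Hence, on $\{\sigma_x<+\infty,\,m_x\geq K\}$,
$$
E\Big[\sum_{w\in\mathcal D(x):\,m_w\geq K}\varphi(m_w)\,\Big|\,\F_{\sigma_x}\Big]
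\leq\big(b^2\rho^{-r/16}+b^rC_1\varphi(K)\big)\varphi(m_x)
\leq\tfrac12\varphi(m_x).
$$
Define $\G_0(x)=\{x\}$ and
$$
\G_{i+1}(x)=\{w:\ m_w\geq K\mbox{ and }w\in\mathcal D(y)
\mbox{ for some }y\in\G_i(x)\},
$$
and let $\G(x)$ be the union of these sets. The event $\{w\in\G_i(x)\}$
belongs to $\F_{\sigma_w}$, so we can iterate the last inequality. On
$\{\sigma_x<+\infty,\,m_x\geq K\}$, we obtain
\begin{equation}\label{eq:sum}
E\Big[\sum_{w\in\G(x)}\varphi(m_w)\,\Big|\,\F_{\sigma_x}\Big]\ \leq\ 2\varphi(m_x).
\end{equation}

Call a visited vertex {\em low} if its level is less than $K$. If
$m_x\geq2K$ and $E_y$ occurs for all $y\in\G(x)$, then by induction all
the visited descendants of $x$ have level at least $m_x/2\geq K$. Thus,
on $\{\sigma_x<+\infty,\,m_x\geq2K\}$,
\begin{equation}\label{eq:nolow}
P(\mbox{the subtree of $x$ contains a low vertex}\,|\,\F_{\sigma_x})
\ \leq\ 2C_1\varphi(m_x).
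\end{equation}

\smallskip
\noindent{\em Step 2: there are finitely many low vertices.}
Consider first a tree whose root has a single child $c$. Choose an
integer $n_1\geq e^{2K}$ with $2bC_1\varphi(\log n_1)\leq1/2$. With
probability at least $(1+\lambda b)^{-n_1}$, the first $2n_1$ steps
alternate between $o$ and $c$. In that case, every child of $c$ that is
later visited has level at least $\log n_1$. By \eqref{eq:nolow}, with
probability at least $p=(1+\lambda b)^{-n_1}/2$ there is no low vertex
strictly below $c$. By Lemma~\ref{lem:time}, there is a constant $t_0$
such that, for every tree of this kind,
\begin{equation}\label{eq:planted}
P\big(T_o(\infty)\leq t_0\mbox{ and no vertex strictly below $c$ is low}\big)\geq p/2 .
\end{equation}

Return to a general tree. Let $y$ be a low vertex and let $c$ be one of
its children. Consider the tree formed by $y$ and the subtree of $c$,
with root $y$. From time $\sigma_y$ until it first leaves this tree, the
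walk evolves as the walk of \eqref{eq:planted}. It can leave only from
$y$, and it does so at a constant rate not exceeding $e^K+\lambda b$. Let
$\Omega_0$ be the event that there are finitely many low vertices. Then
$$
P(\Omega_0\,|\,\F_{\sigma_y})\ \geq\ \tfrac p2\,e^{-(e^K+\lambda b)t_0}
\qquad\mbox{on }\{y\mbox{ is low}\}.
$$
On $\Omega_0^c$, this bound holds at arbitrarily large times. By L\'evy's
zero-one law, $P(\Omega_0\,|\,\F_t)\to0$ almost surely on $\Omega_0^c$.
Hence $P(\Omega_0)=1$.

\smallskip
\noindent{\em Step 3: conclusion.}
By \eqref{eq:sum}, almost surely, for every visited $x$ with $m_x\geq K$
the sum of $\varphi(m_w)$ over $\G(x)$ is finite. Conditioning on
$\F_{\sigma_w}$, we see that the number of $w\in\G(x)$ for which $H_w$
occurs has finite expectation, and so it is finite too. By Step 2, there
is a random $k\geq1$ such that no vertex of depth at least $k$ is low.
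Every visited vertex of depth at least $k$ then belongs to $\G(x)$ for
one of the finitely many visited $x$ with $k\leq|x|<k+r$.
\end{proof}

By \eqref{eq:goodprob} and Proposition~\ref{prop:most},
Lemma~\ref{lem:good} applies almost surely to all but finitely many
visited vertices. We also need to control the returns towards the root.

\begin{lem}\label{lem:return}
For $v\neq o$, let $H_v$ be the following event: after time $\sigma_v$,
the walk jumps from a strict ancestor $z$ of $v$ to $z^-$ at a moment
when $\ell_z+\ell_{z^-}\leq m_v/2$. Then
$P(H_v\,|\,\F_{\sigma_v})\leq Ce^{-m_v/2}$ on $\{\sigma_v<+\infty\}$.
\end{lem}

\begin{proof}
All the expectations are conditional on $\F_{\sigma_v}$. Put
$S_z=\int_{\sigma_v}^\infty dT_z/Z_z$. For a strict ancestor $z\neq o$ of
$v$, let $U_z$ be the sum of $1/(Z_zZ_{z^-})$ over the jumps $z\to z^-$
after $\sigma_v$. Let $V_z$ be the same sum over the jumps $z^-\to z$.
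In both sums, the weights are evaluated just before the jump. By
compensation,
$$
E[U_z]=E[S_z],\qquad E[V_z]=\lambda E[S_{z^-}].
$$
At time $\sigma_v$ the walk is below $z$, so each jump $z^-\to z$ is
preceded by its own jump $z\to z^-$. The weights do not decrease, so
$V_z\leq U_z$. Therefore $E[S_{z^-}]\leq E[S_z]/\lambda$.

During the visit to $v^-$ with $Z_{v^-}=j$, the total jump rate is at
least $j-1$, because each earlier departure has increased the weight of
a neighbor. Hence
$$
E[S_{v^-}]\ \leq\ \sum_{j>e^{m_v}}\frac1{j(j-1)}\ =\ e^{-m_v}.
$$
It follows that $E[\sum_zU_z]\leq e^{-m_v}\lambda/(\lambda-1)$. On $H_v$
we have $\sum_zU_z\geq e^{-m_v/2}$, and Markov's inequality concludes the
proof.
\end{proof}

\subsection{Proofs of Theorem \ref{th:loc} and Theorem \ref{th:escape}
(Localization and escape)}\label{sub:phase}

The tree is now random. We attach independent offspring numbers and Yule
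processes to all the finite words over $\{1,\dots,b\}$, so that the heir
is defined for every word. For a fixed word $v$, we call
$v,v^*,v^{**},\dots$ the {\em line of heirs} of $v$. The pair
$(v^*,\theta_v)$ depends only on $d_v$ and on the variables $W_c$ of the
children of $v$. Hence the variables
\begin{equation}\label{eq:iid}
\theta_v,\ \theta_{v^*},\ \theta_{v^{**}},\ \dots
\end{equation}
are independent copies of $\theta$.

Suppose that the range contains a ray $(x_k)$. By
Proposition~\ref{prop:most}, we have $m_{x_k}\to+\infty$, and $x_k$ is
good for all large $k$. Since $x_{k+3}$ is visited,
Lemma~\ref{lem:good}(b) and (c) give
\begin{equation}\label{eq:heirs}
x_{k+1}=x_k^*\quad\mbox{for all large }k,
\qquad\qquad\liminf_k\lambda\theta_{x_k}\geq1 .
\end{equation}

\smallskip
\noindent{\it Proof of Theorem \ref{th:loc}.}
Since $\lambda<b$ and $P(d=b)>0$, there is $\delta>0$ such that
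$P(\lambda\theta<1-\delta)>0$. Almost surely, for every word $v$, the
sequence \eqref{eq:iid} has infinitely many terms smaller than
$(1-\delta)/\lambda$. So \eqref{eq:heirs} is impossible, and the range
contains no ray. By K\"onig's lemma, it is finite. \qed

\smallskip
\noindent{\it Proof of Theorem \ref{th:escape}.}
Since $d_v\leq b<\lambda$ for all $v$, Lemma~\ref{lem:time} and induction
on $|v|$ show that all the times $T_v(\infty)$ are finite. Then all the
clocks $u_v$ are bounded, and so are the weights $Z_v$. Thus the walk is
transient. Consequently, there is a ray $(x_k)$ such that, for each $k$,
the walk eventually stays in the subtree of $x_k$. Only finitely many
vertices outside this subtree are visited, so the range contains no
other ray. For large $k$, by \eqref{eq:heirs} and
Lemma~\ref{lem:good}(b), the visited vertices that branch off the ray at
$x_k$ are within distance $2$ of $x_k$. \qed

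\subsection{Proof of Theorem \ref{th:speed} (Rate of escape and CLT)}
\label{sub:speed}

Let $(x_k)$ be the ray of Theorem~\ref{th:escape}. We write $T_k$,
$D_k$, $\ell_k$, $m_k$, $\theta_k$ for the quantities attached to $x_k$,
and we set
$$
q_k=\frac{\lambda\theta_k}{\lambda\theta_k-1}\in
\Big[\frac{\lambda}{\lambda-1},\frac{\lambda}{\lambda-b}\Big],
\qquad Q_k=q_0q_1\cdots q_k .
$$
The notation $\alpha_k\asymp\beta_k$ means that, almost surely, the ratio
of the two sides stays bounded away from $0$ and $+\infty$ for large $k$.

Take $k$ so large that $x_{k+1}=x_k^*$ and that Lemma~\ref{lem:good}
applies to $x_{k-1}$ and $x_k$. Put $\delta_k=m_k^{-3/4}$. By
Proposition~\ref{prop:most}, $\sum_k\delta_k<+\infty$. Since
$m_k\geq f(m_{k-1})$, relation \eqref{eq:g1} for the good vertex
$x_{k-1}$ gives
\begin{equation}\label{eq:ellk}
\ell_k=\lambda T_{k-1}+D_k+O(m_k^{1/4})\qquad\mbox{at all times.}
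\end{equation}
We compare two values of the time spent at $x_k$:
$$
\underline T_k=T_k(\tau_{x_{k+1}})\ \leq\ \overline T_k=T_k(\infty).
$$

\smallskip
\noindent{\em Step 1: a lower bound.}
Apply Lemma~\ref{lem:good}(c) to $x_k$. The time $s'$ ends a free visit
to a child of $x_k$. Hence $s'\geq\tau_{x_k}$ and
$T_{k-1}(s')\geq\underline T_{k-1}$. By \eqref{eq:atS} and
\eqref{eq:ellk},
$$
R(1+O(\delta_k))\ \geq\ \lambda\underline T_{k-1}+\frac R{\lambda\theta_k}.
$$
By \eqref{eq:atTau}, $\lambda\underline T_k=R(1+O(\delta_k))$. Since
$1-1/(\lambda\theta_k)=1/q_k\geq1-b/\lambda$, we obtain
\begin{equation}\label{eq:lower}
\underline T_k\ \geq\ q_k(1-O(\delta_k))\,\underline T_{k-1}.
\end{equation}

\smallskip
\noindent{\em Step 2: an upper bound.}
Let $s$ be the end of the last free visit to $x_k$, and put
$G=\ell_k(s)\geq f(m_k)$. Since the visit is free, we have
$\ell_{k+1}(s)\leq G(1+O(\delta_k))$. By \eqref{eq:g3}, the same bound
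holds for $\lambda T_{k+1}(s)$. Then \eqref{eq:ellk} and
\eqref{eq:Dupper} give
$$
G\ \leq\ \lambda\overline T_{k-1}+\frac G{\lambda\theta_k}+O(G\delta_k).
$$
By Lemma~\ref{lem:good}(a) and \eqref{eq:g3}, we also have
$\lambda\overline T_k\leq\lambda T_k(s)+\lambda/m_k\leq G(1+O(\delta_k))$.
Therefore
\begin{equation}\label{eq:upper}
\overline T_k\ \leq\ q_k(1+O(\delta_k))\,\overline T_{k-1}.
\end{equation}
The errors are summable, and $0<\underline T_k\leq\overline T_k<+\infty$.
So \eqref{eq:lower} and \eqref{eq:upper} imply
$\underline T_k\asymp\overline T_k\asymp Q_k$.

\smallskip
\noindent{\em Step 3: the number of steps.}
By \eqref{eq:atTau}, we have $m_k=O(\underline T_k)$. In the other
direction, $x_{k+3}$ is first reached from a free visit to $x_{k+2}$,
which cannot start before $\tau_{x_{k+1}}$. Hence, for large $k$,
$$
m_{k+3}\ \geq\ f\big(\ell_{k+1}(\tau_{x_{k+1}})\big)\ \geq\ \underline T_k/2 .
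$$
As the factors $q_k$ are bounded, we get $m_k\asymp Q_k$. By
\eqref{eq:ellk} and \eqref{eq:Dupper}, we also get
$\ell_k(\infty)\asymp Q_k$.

Let $n_k$ be the number of steps made up to time $\sigma_{x_k}$. Clearly
$n_k+2\geq e^{m_k}$. By Lemma~\ref{lem:good}(b), $n_k$ is at most a
finite random constant plus $(1+2b+2b^2)\sum_{j<k}e^{\ell_j(\infty)}$.
Since $Q_k$ grows at least geometrically, we conclude that
\begin{equation}\label{eq:nk}
\log n_k\asymp Q_k .
\end{equation}

\smallskip
\noindent{\em Step 4: the depth.}
Let $n_k\leq n<n_{k+1}$, with $k$ large. By Theorem~\ref{th:escape} and
its proof, $|X_n|\leq k+2$. By Step 3 and $q_j\geq\lambda/(\lambda-1)$,
there is a random integer $J\geq2$ such that, for all large $k$,
$$
\ell_{k-J}(\infty)+\ell_{k-J+1}(\infty)\leq m_k/2 .
$$
By Lemma~\ref{lem:return} and Proposition~\ref{prop:most}, for large $k$
the walk does not jump from $x_{k-J+1}$ to $x_{k-J}$ after
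$\sigma_{x_k}$. Thus $|X_n|>k-J$. Together with \eqref{eq:nk}, this
proves that almost surely
\begin{equation}\label{eq:key}
\sup_{n\geq3}\ \big|\log Q_{|X_n|}-\log\log n\big|<+\infty .
\end{equation}

\smallskip
\noindent{\em Step 5: conclusion.}
For a word $v$, let $N_v$ be the renewal counting process whose
increments are the values of $\log(\lambda\theta/(\lambda\theta-1))$
along the sequence \eqref{eq:iid}. These increments are independent,
bounded and bounded away from zero, with mean $\mu$ and variance $\nu^2$.
By \eqref{eq:heirs}, there is a countable partition $(\Omega_v)$ of an
event of probability one such that, on $\Omega_v$, the ray contains the
line of heirs of $v$. By \eqref{eq:key}, the difference
$$
|X_n|-N_v(\log\log n)
$$
is almost surely bounded on $\Omega_v$. The strong law for $N_v$ gives
(a). For $b=1$ we have $\theta=1$, which gives (c). For $b\geq2$, the
variable $\theta$ is not constant, so $\nu^2>0$. We apply
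Lemma~\ref{lem:renewal} to $N_v$ and to the intersection of $\Omega_v$
with an arbitrary event. Summing over $v$, we obtain (b). \qed

\section{Examples of Trees}\label{sec:examples}

\subsection{The half-line}

Here $b=1$, so every bias $\lambda>1$ makes the walk transient. The
coefficient of $\log\log n$ is $1/\log(\lambda/(\lambda-1))$. It vanishes
as $\lambda\downarrow1$ and is asymptotic to $\lambda$ as
$\lambda\to+\infty$. For instance, if $\lambda=2$, then $|X_n|$ stays
within a bounded distance of $\log_2\log n$.

\subsection{The binary tree}

Here $b=2$ and $\theta$ is uniform on $[1/2,1]$. The range is finite for
$1<\lambda<2$. For $\lambda>2$, we have
$$
\mu=\frac2\lambda\big(F(\lambda)-F(\lambda/2)\big),
\qquad\mbox{where}\qquad F(z)=z\log z-(z-1)\log(z-1).
$$
As $\lambda\downarrow2$, we have $\mu\to\log4$. Hence, unlike on the
half-line, the coefficient of $\log\log n$ does not vanish at the
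threshold.

\subsection{Rare branching}

Let $d=b\geq2$ with probability $\epsilon>0$, and $d=1$ otherwise. The
mean offspring number tends to $1$ as $\epsilon\to0$, but the threshold
equals $b$ for every $\epsilon$. Therefore, for $1<\lambda<b$, an
arbitrarily small density of branching points turns the transient walk
on the half-line into a localized one. Without reinforcement, the walk
is transient on all these trees for every $\lambda>1$ \cite{lyo}.

\section{Variants}\label{sec:variants}

\subsection{The case of the whole line}

Consider \eqref{eq:model} on $\mathbb Z$, with $X_0=0$,
$a(x,x+1)=\lambda>1$ and $a(x,x-1)=1$.

\begin{theo}
Almost surely, the sequence
$X_n-\log\log n/\log(\lambda/(\lambda-1))$, $n\geq3$, is bounded.
\end{theo}

\begin{proof}
We regard $x-1$ as the parent of $x$, and we first show that the range is
bounded from below. Let $k\geq1$. From time $\sigma_{-k}$ on, consider
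the walk in which the jumps from $v=-k-1$ to $-k-2$ are suppressed. The
proof of Lemma~\ref{lem:time} applies to this walk, with $T_{v^-}=0$ and
$d_v=1$. The two martingales that matter, $M_{-k,-k-1}$ and
$M_{-k,-k+1}$, vanish at time $\sigma_{-k}$. So the conditional laws of
$T_v(\infty)$ given $\F_{\sigma_{-k}}$ are tight, uniformly in $k$ and in
the past. The suppressed jump has rate one. Hence the original walk
never visits $-k-2$ with a conditional probability bounded away from
zero. By L\'evy's zero-one law, it has a leftmost site almost surely.

Lemma~\ref{lem:time} and induction from the leftmost site now show that
the walk is transient, and so it tends to $+\infty$.
Lemma~\ref{lem:good} and Proposition~\ref{prop:most}, restricted to the
sites $x\geq1$, use only the parent and the descendants of these sites,
so they remain valid. The geometric series in Lemma~\ref{lem:return}
converges also when there are infinitely many ancestors. Thus
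Subsection~\ref{sub:speed} applies with $x_k=k$ and $\theta_k=1$.
\end{proof}

\subsection{The case of inhomogeneous edges}

On the half-line $\{0,1,2,\dots\}$, replace the bias by symmetric a
priori weights $a(k,k+1)=a(k+1,k)=a_k>0$, as in \cite{pem92,ben-tar}.

\begin{theo}
If $(a_k)$ is bounded and strictly increasing, then the walk is almost
surely transient.
\end{theo}

\begin{proof}
Use the clocks $u_k=a_{k-1}T_{k-1}+a_kT_{k+1}$, where the first term is
absent for $k=0$. Relation \eqref{eq:R1} is unchanged, and \eqref{eq:R2}
shows that $a_{k+1}T_{k+1}-\ell_{k+1}$ is bounded from above. If
$T_{k-1}(\infty)$ is finite, it follows that
$\ell_{k+1}-(a_{k+1}/a_k)\ell_k$ is bounded from below. Since
$a_{k+1}/a_k>1$, the argument of Lemma~\ref{lem:time} gives
$T_k(\infty)<+\infty$. By induction, all the clocks are bounded, and so
are all the weights.
\end{proof}

The weights $a_k$ can be taken in $[1,1+\epsilon]$ for any $\epsilon>0$.
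Thus localization is unstable even under uniformly small symmetric
perturbations of the edges.

\appendix

\section{Some technical results}

\begin{lem}\label{lem:mart}
Each process $M=M_{xy}$ or $M=M'_c$ is a martingale. For every stopping
time $\sigma$, on $\{\sigma<+\infty\}$ it satisfies
$$
E\Big[\sup_{t\geq\sigma}|M(t)-M(\sigma)|^2\,\Big|\,\F_\sigma\Big]\leq7 .
$$
\end{lem}

\begin{proof}
While the walk is at $x$, the jumps to $y$ have intensity $a(x,y)Z_y$.
Hence $M$ is a compensated sum of jumps, and so a local martingale. Its
jumps have the form $1/j$ for distinct integers $j$, so its quadratic
variation is at most $\pi^2/6$. Doob's inequality gives the result.
\end{proof}

\begin{lem}\label{lem:goodprob}
Inequality \eqref{eq:goodprob} holds.
\end{lem}

\begin{proof}
We condition on $\F_{\sigma_x}$, and we may assume that $m=m_x$ is large.
Condition (G1) involves a bounded number of martingales. By
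Lemma~\ref{lem:mart}, it fails with probability $O(L^{-2})=O(m^{-1/2})$.

For (G2), fix $y\in\Nb_x$ and consider the visit to $y$ with $Z_y=j$.
Whether it is counted in (G2) is known when it begins. If it is counted,
then $\Lambda_y>\log j+\Lambda_y^{1/4}$ and
$\Lambda_y\geq\max(m/2,\log j)$. Its expected duration is then at most
$$
e^{-\Lambda_y}\ \leq\ j^{-1}\exp\big(-\max(m/2,\log j)^{1/4}\big).
$$
The unvisited neighbors of $y$ are children with weight one. So the
probability that the visit ends at one of them is at most
$\lambda be^{-\Lambda_y}$. The sum of the displayed bounds over $j\geq2$
is $O(m^{-3})$. By Markov's inequality, (G2) fails with probability
$O(m^{-2})$.

For (G3), the martingale $e^{-s}B_c(s)$ satisfies
$E[(W_c-e^{-L}B_c(L))^2]=e^{-L}$. By Doob's inequality,
$$
P\Big(\sup_{s\geq L}|e^{-s}B_c(s)-W_c|>m^{-2}\Big)=O(m^4e^{-L}),
$$
while $P(W_c<1/m)\leq1/m$. Finally, the ratio of two independent standard
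exponential variables has density at most one. So it falls in
$[1,1+2\gamma]$ with probability at most $2\gamma$. Thus (G3) fails with
probability $O(\gamma)=O(\varphi(m))$.
\end{proof}

\section{Stable convergence}

We say that real random variables $Y_n$ converge {\em stably} to a
continuous law with distribution function $\Phi$ if
$$
P(\{Y_n\leq y\}\cap H)\longrightarrow\Phi(y)P(H)
$$
for every real $y$ and every event $H$. Since the limit law is not
random, this is also called mixing convergence. By a theorem of R\'enyi
\cite{ren} (see also \cite{ald-eag}), the central limit theorem for
independent and identically distributed variables with finite positive
variance holds in this sense.

\begin{lem}\label{lem:renewal}
Let $S_k$ be the partial sums of independent and identically distributed
positive variables with mean $\mu$ and variance $\nu^2\in(0,+\infty)$.
Set $N(s)=\max\{k:S_k\leq s\}$. Then, as $s\to+\infty$, the variables
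$(N(s)-s/\mu)/\sqrt s$ converge stably to $\mathcal N(0,\nu^2/\mu^3)$.
\end{lem}

\begin{proof}
Let $k=\lfloor s/\mu+y\sqrt s\rfloor+1$. Then
$\{N(s)\leq s/\mu+y\sqrt s\}=\{S_k>s\}$, and
$(s-k\mu)/(\nu\sqrt k)\to-y\mu^{3/2}/\nu$. R\'enyi's theorem gives the
result.
\end{proof}

\end{document}
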